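\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A quantisation rule for oscillating potentials]{A quantisation rule for Schr\"odinger operators with critically oscillating potentials}
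\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the amplitude of an oscillating potential, divided by its frequency, decays like $1/|x|$, then the Schr\"odinger operator can have infinitely many negative eigenvalues. For radial oscillations Read counted them up to a bounded error, which locates each eigenvalue up to a bounded factor.

We locate the eigenvalues up to a factor $1+o(1)$, and we allow non-radial oscillations. The eigenvalues are asymptotic, with multiplicity, to the zeros of a finite determinant built from the scattering matrix at zero energy. This identifies the bounded error in the counting function as a constant plus a quasi-periodic term. The integrability condition that we place on lower order terms is sharp.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda_1(V)\le\lambda_2(V)\le\cdots$ be the negative eigenvalues of $-\Delta-V$ in $L^2(\R^d)$, $d\ge1$, repeated according to multiplicity, and let $N_E(V)$ be the number of them below $-E\le0$. We write $x=r\omega$ with $r=|x|$. Among regularly decaying potentials, those that behave like $r^{-2}P(\omega)$ lie on the border between finite and infinite $N_0(V)$. They are governed by the operator
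\begin{equation}\label{eq:A}
A=-\Delta_{\Sph}+\tfrac14(d-2)^2-P\quad\text{in }L^2(\Sph),
\end{equation}
where $\Delta_{\mathbb S^0}=0$. Denote its negative eigenvalues by $-\mu_1^2\le\dots\le-\mu_n^2$, with $\mu_j>0$. Extending work of Kirsch and Simon \cite{KS}, Hassell and Marshall \cite{HM} proved that
\begin{equation}\label{eq:count}
N_E(V)=\frac{|\ln E|}{2\pi}\sum_{j=1}^n\mu_j+O(1)\quad\text{as }E\downarrow0.
\end{equation}
They assume that $r^2V-P$ is $O((\ln r)^{-1-\eps})$, or $O((\ln r)^{-2-\eps})$ if $A$ has a kernel.

An oscillating potential can be much larger than $r^{-2}$ and still lie on this border, as Willett \cite{Wi} and Wong \cite{Wo} found for $\lambda\sin(x)/x$. Raikov \cite{Ra} treated almost periodic functions multiplied by a symbol of order $-1$. He obtained \eqref{eq:count}, for an effective $P$, with the remainder $o(|\ln E|)$. Read \cite{Re} considered
\begin{equation}\label{eq:read}
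V(x)=\lambda r^{\alpha-2}\sin r^\alpha+o((r\ln r)^{-2}),\qquad\alpha>0,
\end{equation}
and proved \eqref{eq:count} with $P=\lambda^2/(2\alpha^2)$.

Formula \eqref{eq:count} determines $\lambda_k(V)$ only up to a bounded factor \cite[Corollary 2]{Re}. The finer results that we know of concern non-oscillating potentials and a single channel, where the eigenvalues approach a geometric progression. This goes back to Case \cite{Ca} for the pure inverse square, and it is proved in \cite{FST,BFT} for radial operators connected with the Efimov effect. The closest result is \cite[Theorem 2]{HM}, in which $d=3$, $n=1$, $\ker A=\{0\}$, and $V$ is smooth and exactly homogeneous outside a ball.

Here we find the asymptotics of the individual eigenvalues for all $d$ and $n$, in a class of potentials that contains those of \cite{HM} and all of \eqref{eq:read}. Lower order terms are measured by a function $\rho\colon[0,\infty)\to(0,\infty)$ such that
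\begin{equation}\label{eq:rho}
\begin{gathered}
\rho\text{ is non-increasing and integrable,}\\
\rho(t)=o(t^{-2})\text{ as }t\to\infty\text{ if }\ker A\ne\{0\}.
\end{gathered}
\end{equation}
The oscillation consists of finitely many waves, possibly none. Their phases $\varphi_\ell$ and amplitudes $q_\ell$ are real smooth functions on $\R^d\setminus\{0\}$, positively homogeneous of degrees $\alpha_\ell>0$ and $\alpha_\ell-2$ respectively. We assume that $\nabla\varphi_\ell$ never vanishes, and that the same is true of $\nabla\varphi_\ell\pm\nabla\varphi_m$ whenever $\ell\neq m$ and $\alpha_\ell=\alpha_m$. Finally, for $E>0$ we define the unitary matrix
\begin{equation*}
D(E)=\diag\left(\frac{\Gamma(i\mu_j)}{\Gamma(-i\mu_j)}\Big(\frac4E\Big)^{i\mu_j}\right)_{j=1}^n .
\end{equation*}

\begin{theorem}\label{thm:main}
Let $V\in L^\infty_{\mathrm{loc}}(\R^d)$ be real and satisfy
\begin{equation}\label{eq:V}
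V(x)=\sum_\ell q_\ell(x)\sin(\varphi_\ell(x)+\vartheta_\ell)+\frac{P_0(\omega)+O(\rho(\ln r))}{r^2}\quad\text{as }r\to\infty,
\end{equation}
with $\vartheta_\ell\in\R$ and real $P_0\in L^\infty(\Sph)$. Define $A$ by \eqref{eq:A} with
\begin{equation}\label{eq:P}
P(\omega)=P_0(\omega)+\frac12\sum_\ell\frac{q_\ell(\omega)^2}{|\nabla\varphi_\ell(\omega)|^2},
\end{equation}
and assume \eqref{eq:rho}. If $n=0$, then $N_0(V)<\infty$. If $n\ge1$, then there are a symmetric unitary $n\times n$ matrix $S$ and an integer $k_0$ such that
\begin{equation}\label{eq:main}
\lambda_{k+k_0}(V)=-E_k(1+o(1))\quad\text{as }k\to\infty,
\end{equation}
where $E_1\ge E_2\ge\cdots$ are the solutions in $(0,1)$ of
\begin{equation}\label{eq:det}
\det\big(I-D(E)S\big)=0,
\end{equation}
each repeated $\dim\ker(I-D(E)S)$ times. If $\ker A=\{0\}$, then the term $o(1)$ in \eqref{eq:main} is $O\big(e^{-ck}+\int_{ck}^\infty\rho\dd t\big)$ for some $c>0$.
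\end{theorem}

The matrix $S$ relates the coefficients of $r^{-i\mu_j}$ and $r^{i\mu_j}$ in solutions of $-\Delta u=Vu$; see Proposition \ref{prop:S}. Like $k_0$, it depends on the whole of $V$. No assumption is made about eigenvalues or resonances at zero. For the potentials \eqref{eq:read} the theorem holds for every $\lambda$, and the relative error is $o(1/k)$ outside a discrete set of couplings. Neither the integrability in \eqref{eq:rho} nor the condition $o(t^{-2})$ can be dropped (Remark \ref{rem:sharp}). We prove the theorem for a larger class, which also contains Raikov's potentials when their amplitude approaches its homogeneous limit at the rate $\rho$ (Remark \ref{rem:raikov}).

The proofs of \eqref{eq:count} in \cite{HM,Re} bracket the operator between two separable ones. This costs finitely many eigenvalues and discards the coupling between channels, so it cannot give \eqref{eq:main}. We use bracketing only for an upper bound. We then construct approximate eigenfunctions, and the upper bound shows that they account for all but finitely many eigenvalues. This scheme is taken from the proof of \cite[Theorem 2]{HM}. The oscillation is removed by a ground state representation, an idea of Combescure and Ginibre \cite{CG} which also underlies \cite{Ra,Re}. The main new step is Proposition \ref{prop:approx}. It supplies the inner part of the approximate eigenfunctions when the variables do not separate in any neighbourhood of infinity, even in the presence of zero modes and of a kernel of $A$.

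Conditions of the form \eqref{eq:det} are familiar in physics from quantum defect theory \cite{GFS}. As an equation in $\ln E$, \eqref{eq:det} has the form of the secular equation of a quantum graph, and we count its roots as in \cite{KoS}. This gives \eqref{eq:count} for all the potentials \eqref{eq:V}, together with a description of its remainder.

\begin{corollary}\label{cor:main}
Let $V$ be as in Theorem \ref{thm:main}, with $n\ge1$.
\begin{enumerate}
\item Let $e^{i\theta_j(E)}$, $0<\theta_j(E)\le2\pi$, be the eigenvalues of $D(E)S$. There is $c_0\in\R$, with $e^{2\pi ic_0}=\det(-D(1)S)$, such that
\begin{equation*}
\mathcal N(E)=\frac{|\ln E|}{2\pi}\sum_{j=1}^n\mu_j+c_0+\sum_{j=1}^n\Big(\frac12-\frac{\theta_j(E)}{2\pi}\Big)
\end{equation*}
satisfies $\mathcal N(e^{\delta}E)\le N_E(V)\le\mathcal N(e^{-\delta}E)$ for each $\delta>0$ and all sufficiently small $E$. The remainder in \eqref{eq:count} has mean value $c_0$ as a function of $|\ln E|$, and it differs from $c_0$ by at most $n/2+o(1)$.
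\item Suppose that $\mu_j=m_j\mu$ with positive integers $m_j$, and let $m=\sum_jm_j$. Then for each $l=1,\dots,m$ the sequence $e^{2\pi k/\mu}\lambda_{km+l}(V)$ has a finite negative limit. In particular, if $n=1$, then $\lambda_k(V)=-Ce^{-2\pi k/\mu_1}(1+o(1))$ for some $C>0$.
\end{enumerate}
\end{corollary}

For example, $V(x)=\lambda\sin(x_1x_2)$ on $\R^2$ has $P=\lambda^2/2$. If $0<\lambda\le\sqrt2$, then $\lambda_{k+1}(V)/\lambda_k(V)\to e^{-2\sqrt2\pi/\lambda}$.

Section \ref{sec:hardy} contains two estimates on a half-cylinder. In Section \ref{sec:ground} we transfer the operator to this cylinder and prove the upper bound in \eqref{eq:count}. Section \ref{sec:zero} constructs $S$ and the approximate zero energy solutions. Theorem \ref{thm:main} and Corollary \ref{cor:main} are proved in Section \ref{sec:proof}.

\section{Hardy's inequality on a half-cylinder}\label{sec:hardy}

From now on $P\in L^\infty(\Sph)$ is real, $\rho$ satisfies \eqref{eq:rho}, and
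\[
\eta(t)=\int_t^\infty\rho(s)\dd s,\qquad M=\diag(\mu_1,\dots,\mu_n),\qquad E=\kappa^2=e^{-2L}.
\]
The symbols $\|\cdot\|$ and $\ip\cdot\cdot$ refer to $L^2(\Sph)$ or $L^2(\R^d)$, according to context. Sesquilinear forms are linear in the first argument, square brackets denote their diagonal values, and $\ip{Av}{v}$ is meant in the form sense.

Let $\Pi$ and $\Pi_0$ be the spectral projections of $A$ for $(-\infty,0)$ and $\{0\}$. A real orthonormal eigenbasis identifies the range of $\Pi$ with $\C^n$, where $A$ acts as $-M^2$. For a function $v(t,\omega)$ that is locally $H^1$ on $[T,\infty)\times\Sph$ we always write $f=\Pi v$ and $g=v-f$, and we set
\[
|v|_1^2=\|v'(t)\|^2+\|v(t)\|_{H^1(\Sph)}^2,\qquad Q[g]=\int_T^\infty\big(\|g'\|^2+\ip{Ag}g\big)\dd t .
\]
The number $T\ge1$ will be enlarged finitely many times, independently of $L$. Until it is fixed, constants $C,c>0$ do not depend on $T$ unless they carry it as a subscript.

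\begin{lemma}\label{lem:hardy}
There are $\delta_T$, tending to zero as $T\to\infty$, such that if $\Pi g=0$ and $Q[g]<\infty$, then $\int_T^\infty t^{-2}\|g\|^2\dd t<\infty$ and
\[
\int_T^\infty\rho|g|_1^2\dd t+\Big(\int_T^\infty\rho|g|_1\dd t\Big)^2\le\delta_T\big(Q[g]+\|g(T)\|^2\big).
\]
\end{lemma}

\begin{proof}
Hardy's inequality for $g-g(T)$ gives
\[
\int_T^\infty t^{-2}\|g\|^2\dd t\le8\int_T^\infty\|g'\|^2\dd t+2T^{-1}\|g(T)\|^2 .
\]
Since $A$ has discrete spectrum and $\Pi g=0$,
\begin{equation}\label{eq:gap}
|g|_1^2\le C\big(\|g'\|^2+\ip{Ag}g+\|\Pi_0g\|^2\big).
\end{equation}
So the first integral obeys the bound with the constant $C\rho(T)$ if $\Pi_0=0$, and with $C\sup_{t\ge T}t^2\rho(t)$ otherwise. The second term is at most $\eta(T)$ times the first.
\end{proof}

The components of $f$ are counted with a Pr\"ufer angle, as in \cite{HM,Re}.

\begin{lemma}\label{lem:prufer}
Let $\mu,C_1>0$ and $C_1\rho(T)\le1/2$. A space of scalar functions on which
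\[
\int_T^\infty\Big((1-C_1\rho)|f'|^2-\big(\mu^2+C_1\rho-\tfrac12e^{2(t-L)}\big)|f|^2\Big)\dd t
\]
is negative definite has dimension at most $\mu L/\pi+O(1)$ as $L\to\infty$.
\end{lemma}

\begin{proof}
The integrand is non-negative for $t\ge L+C$. Impose $f(T)=f(L+C)=0$, which costs at most two dimensions, and drop the exponential. By Sturm's oscillation theorem it remains to count the zeros in $(T,L+C)$ of a real solution of $((1-C_1\rho)f')'+(\mu^2+C_1\rho)f=0$. The angle defined by $\tan\theta=\mu f/((1-C_1\rho)f')$ satisfies
\[
\theta'=\frac{\mu\cos^2\theta}{1-C_1\rho}+\Big(\mu+\frac{C_1\rho}\mu\Big)\sin^2\theta=\mu+O(\rho).
\]
Since $\rho$ is integrable, there are $\mu L/\pi+O(1)$ zeros.
\end{proof}

\section{A non-radial ground state representation}\label{sec:ground}

We call a real $V\in L^\infty_{\mathrm{loc}}(\R^d)$ \emph{$(P,\rho)$-admissible} if there are real $\Phi\in W^{1,\infty}(\R^d)$, $F\in L^\infty(\R^d;\R^d)$ and $G\in L^\infty(\R^d)$ such that
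\begin{equation}\label{eq:adm1}
V+\Delta\Phi+|\nabla\Phi|^2=\dv F+G
\end{equation}
in the sense of distributions and, for large $r$,
\begin{equation}\label{eq:adm2}
r|\nabla\Phi|\le C,\qquad|\Phi|+r|F|+|r^2G-P(\omega)|\le C\rho(\ln r).
\end{equation}
For such $V$ the form of $-\Delta-V$ on $C_0^\infty(\R^d)$ is
\begin{equation}\label{eq:h}
h(u,\psi)=\int_{\R^d}\Big(\nabla u\cdot\nabla\bar\psi+(F-\nabla\Phi)\cdot\nabla(u\bar\psi)+(|\nabla\Phi|^2-G)u\bar\psi\Big)\dd x .
\end{equation}
The lower order coefficients are bounded and vanish at infinity, so by Rellich's theorem they define a compact form on $H^1(\R^d)$. Hence $h$ is closed and bounded below on $H^1(\R^d)$, and the associated operator $H=-\Delta-V$ has essential spectrum $[0,\infty)$. Moreover,
\begin{equation}\label{eq:lower}
h[u]\ge\tfrac12\|\nabla u\|^2-C\|(1+r)^{-1}u\|^2 .
\end{equation}
We also use \eqref{eq:h} when $u\in H^1_{\mathrm{loc}}$ and $\psi\in H^1$ has compact support.

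\begin{theorem}\label{thm:general}
Under \eqref{eq:rho}, the conclusions of Theorem \ref{thm:main} and Corollary \ref{cor:main} hold for every $(P,\rho)$-admissible potential.
\end{theorem}

The next proposition shows that this contains Theorem \ref{thm:main}.

\begin{proposition}\label{prop:waves}
The potential \eqref{eq:V} is $(P,\rho+e^{-\alpha t})$-admissible for some $\alpha>0$, with $P$ given by \eqref{eq:P}.
\end{proposition}

\begin{proof}
If there are no waves, take $\Phi=0$ and $F=0$. Otherwise let $\alpha=\min\alpha_\ell$. We define smooth $\Phi$ and $F$ for large $r$, cut them off, and let \eqref{eq:adm1} define $G$.

Put $\Psi_\ell=\varphi_\ell+\vartheta_\ell$ and $\beta_\ell=q_\ell|\nabla\varphi_\ell|^{-2}$, which is homogeneous of degree $-\alpha_\ell$. For $\Phi=\sum_\ell\beta_\ell\sin\Psi_\ell$ we have $\Phi=O(r^{-\alpha})$, $\nabla\Phi=O(r^{-1})$ and
\begin{align*}
\Delta\Phi&=\sum_\ell\big(-q_\ell\sin\Psi_\ell+(2\nabla\beta_\ell\cdot\nabla\varphi_\ell+\beta_\ell\Delta\varphi_\ell)\cos\Psi_\ell\big)+O(r^{-2-\alpha}),\\
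|\nabla\Phi|^2&=\sum_{\ell,m}\beta_\ell\beta_m\nabla\varphi_\ell\cdot\nabla\varphi_m\cos\Psi_\ell\cos\Psi_m+O(r^{-2-\alpha}).
\end{align*}
So the left side of \eqref{eq:adm1} is $r^{-2}(P+O(\rho(\ln r)+r^{-\alpha}))$ plus finitely many terms $q\cos\Psi$. Here $q$ is smooth and homogeneous of degree $-2$, and $\Psi$ is $\Psi_\ell$, $2\Psi_\ell$, or $\Psi_\ell\pm\Psi_m$ with $\ell\ne m$. By our assumptions on the phases, each such $\Psi$ satisfies $|\nabla\Psi|\ge cr^{\alpha'-1}$ and $|\nabla^2\Psi|\le Cr^{\alpha'-2}$ for large $r$ and some $\alpha'\ge\alpha$. Therefore
\[
q\cos\Psi=\dv\big(q|\nabla\Psi|^{-2}\sin\Psi\,\nabla\Psi\big)+O(r^{-2-\alpha}).
\]
The vector fields on the right are $O(r^{-1-\alpha})$, and we let $F$ be their sum.
\end{proof}

From now on $V$ is $(P,\rho)$-admissible. Let $B=\{r<e^T\}$ and $\nu=(d-2)/2$. Outside $B$ we represent a function $u$ by
\[
v(t,\omega)=v_u(t,\omega)=e^{\nu t}(e^{-\Phi}u)(e^t\omega).
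\]
Then $|u|^2\dd x=e^{2t+2\Phi}|v|^2\dd t\dd\omega$, and we may assume that $\frac12\le e^{2\Phi}\le2$ outside $B$. The integrand of $h[u]$ equals $|\nabla u-u\nabla\Phi|^2+F\cdot\nabla|u|^2-G|u|^2$. With $\partial v=(v'-\nu v)\omega+\nabla_\omega v$, its density with respect to $\mathrm dt\dd\omega$ is
\[
e^{2\Phi}\Big(|\partial v|^2+2rF\cdot\re(\bar v\,\partial v)+r^2(2F\cdot\nabla\Phi-G)|v|^2\Big).
\]
Subtract $|\partial v|^2-P|v|^2$ and integrate over the sphere. For each $t$ this defines a Hermitian form $\fr$ in $(v(t),v'(t))$ with real coefficients. By \eqref{eq:adm2},
\begin{equation}\label{eq:r}
|\fr(v,\tilde v)|\le C\rho\,|v|_1|\tilde v|_1 .
\end{equation}
Integrating the term $-\nu(|v|^2)'$ in $|\partial v|^2$, we arrive at
\begin{equation}\label{eq:cyl}
h[u]=h_B[u]+\int_T^\infty\big(\|v'\|^2+\ip{Av}v+\fr[v]\big)\dd t,
\end{equation}
where $h_B[u]$ is the integral in \eqref{eq:h} over $B$, plus $\nu\|v(T)\|^2$. By the trace inequality, for every $K>0$,
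\begin{equation}\label{eq:ball}
h_B[u]-K\|v(T)\|^2\ge\tfrac12\|u\|^2_{H^1(B)}-C_{K,T}\|u\|_{L^2(B)}^2 .
\end{equation}

\begin{proposition}\label{prop:upper}
We have $N_E(V)\le\pi^{-1}L\tr M+O(1)$ as $L\to\infty$. In particular, $N_0(V)<\infty$ if $n=0$.
\end{proposition}

\begin{proof}
By \eqref{eq:r}, $\fr[v]\ge-C_1\rho(|f'|^2+|f|^2+|g|_1^2)$. For large $T$, Lemma \ref{lem:hardy} gives $Q[g]-C_1\int_T^\infty\rho|g|_1^2\dd t\ge-\|v(T)\|^2$. So $h[u]+E\|u\|^2$ is at least $h_B[u]-\|v(T)\|^2$ plus the sum over $j$ of the forms in Lemma \ref{lem:prufer}, with $\mu=\mu_j$, evaluated at $f_j$. By \eqref{eq:ball} and Rellich's theorem, $h_B[u]-\|v(T)\|^2$ is non-negative on a subspace of finite codimension that does not depend on $E$. The variational principle gives the claim.
\end{proof}

Two remarks on the hypotheses close this section.

\begin{remark}\label{rem:raikov}
Let $V=-W\Delta\varphi$, where $\varphi$, $\nabla\varphi$ and $\Delta\varphi$ are bounded, and $|\nabla\varphi|^2=c_\varphi+\dv F_0$ with $c_\varphi$ constant and $F_0$ bounded. For instance, $\Delta\varphi$ can be any bounded periodic function of mean zero. Suppose that $|\nabla^jW|\le C(1+r)^{-1-j}$ for $j\le2$, and that $r^2W^2=P_1(\omega)+O(\rho(\ln r))$. Apart from this rate of convergence, these conditions hold in the critical mean-zero case of \cite{Ra}. The choices $\Phi=\varphi W$, as in \cite{Ra}, and $F=2\varphi\nabla W+W^2F_0$ give $G=c_\varphi W^2+O(r^{-3})$. Hence $V$ is $(c_\varphi P_1,\rho+e^{-t})$-admissible.
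\end{remark}

\begin{remark}\label{rem:sharp}
Let $n\ge1$, and let $\rho_1$ be any non-integrable function on $[0,\infty)$ that decreases to zero. If $r^{-2}\rho_1(\ln r)$ is added to $V$ for $r>1$, then even \eqref{eq:count} fails. Indeed, on trial functions with $v=f\in H_0^1((T,L);\C^n)$ the new form $h[u]+E\|u\|^2$ is at most
\[
\sum_j\int_T^L\Big((1+C\rho)|f_j'|^2-\big(\mu_j^2+\tfrac12\rho_1-C\rho-2e^{2(t-L)}\big)|f_j|^2\Big)\dd t .
\]
The Pr\"ufer angles now satisfy $\theta'=\mu_j+(2\mu_j)^{-1}\rho_1\sin^2\theta+O(\rho+e^{2(t-L)})$. For large $T$ we have $\mu_j/2\le\theta'\le2\mu_j$ on $(T,L-C)$, so the monotonicity of $\rho_1$ gives $\int_T^L\rho_1\sin^2\theta\dd t\to\infty$. The remainder in \eqref{eq:count} therefore tends to $+\infty$.

Nor can $o(t^{-2})$ be replaced by $O(t^{-2})$ in \eqref{eq:rho}. A potential equal to $r^{-2}(\nu^2+(\ln r)^{-2})$ for large $r$ has $n=0$, but it has infinitely many negative eigenvalues; see \cite[Section 2]{Re}.
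\end{remark}

\section{The scattering matrix at zero energy}\label{sec:zero}

Let $n\ge1$. The solutions of $y''+M^2y=0$ are
\[
y_{a,b}(t)=M^{-1/2}\big(e^{-iMt}a+e^{iMt}b\big),\qquad a,b\in\C^n,
\]
and for $y=y_{a,b}$ and $\tilde y=y_{\tilde a,\tilde b}$,
\begin{equation}\label{eq:wronskian}
\ip{y'}{\tilde y}-\ip y{\tilde y'}=2i\big(\ip b{\tilde b}-\ip a{\tilde a}\big).
\end{equation}

We first solve the $\Pi$-component of the equation $-\Delta u=Vu$ outside $B$, treating $g$ as given. For $\C^n$-valued $\tilde f$ write $\fr(v,\tilde f)=\ip{R_1v}{\tilde f'}+\ip{R_0v}{\tilde f}$. The vectors $R_0v,R_1v\in\C^n$ are linear in $(v(t),v'(t))$ and bounded by $C\rho|v|_1$. The equation in question is
\begin{equation}\label{eq:ode}
p=f'+R_1(f+g),\qquad p'=-M^2f+R_0(f+g).
\end{equation}

\begin{lemma}\label{lem:ode}
Let $T$ be large, $\Pi g=0$, $Q[g]<\infty$ and $a,f_T\in\C^n$. There are a unique solution $(f,p)$ of \eqref{eq:ode} and a unique $b\in\C^n$ such that $f(T)=f_T$ and $(f,p)-(y_{a,b},y_{a,b}')\to0$ as $t\to\infty$. They depend linearly on $(g,a,f_T)$, and
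\begin{align}
|f'-p|&\le C\rho\,(|f|+|p|+|g|_1),\label{eq:ode1}\\
|f-y_{a,b}|+|p-y_{a,b}'|&\le C\int_t^\infty\rho\,(|a|+|b|+|g|_1)\dd s,\label{eq:ode2}\\
|b|&\le C\Big(|a|+|f_T|+\int_T^\infty\rho|g|_1\dd s\Big).\label{eq:ode3}
\end{align}
\end{lemma}

\begin{proof}
As $\rho(T)$ is small, the first equation in \eqref{eq:ode} can be solved for $f'$, and this gives \eqref{eq:ode1}. Let $\mathbf c(t)\in\C^{2n}$ be the pair of coefficients of the solution of $y''+M^2y=0$ that has Cauchy data $(f(t),p(t))$ at $t$. Then \eqref{eq:ode} is an inhomogeneous linear system for $\mathbf c$ with $|\mathbf c'|\le C\rho(|\mathbf c|+|g|_1)$, and $\rho|g|_1$ is integrable by Lemma \ref{lem:hardy}. Since $\eta(T)$ is small, the corresponding integral equation with $\mathbf c(\infty)=(a,b)$ is a contraction in $L^\infty(t,\infty)$ for each $t\ge T$. This gives a unique solution for each $(a,b)$, and it satisfies \eqref{eq:ode2}. By \eqref{eq:ode2}, the linear part of the affine map $b\mapsto f(T)$ is $M^{-1/2}e^{iMT}+O(\eta(T))$. Inverting it determines $b$ and proves \eqref{eq:ode3}.
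\end{proof}

The remaining unknowns form a Hilbert space $\cE$. It consists of the pairs $w=(u_0,g)$ with $u_0\in H^1(B)$, $\Pi g=0$, $g(T)=(1-\Pi)v_{u_0}(T)$ and
\[
\|w\|_\cE^2=\|u_0\|_{H^1(B)}^2+Q[g]<\infty.
\]
Here $v_{u_0}(T)$ is defined by the trace of $u_0$. Compactly supported pairs are dense in $\cE$: one cuts $g$ off linearly on $[R,2R]$ and uses $\int_R^\infty t^{-2}\|g\|^2\dd t\to0$.

Given $w\in\cE$ and $a\in\C^n$, let $f$, $p$ and $b=b(w,a)$ be given by Lemma \ref{lem:ode} with $f_T=\Pi v_{u_0}(T)$. Let $u(w,a)\in H^1_{\mathrm{loc}}(\R^d)$ be equal to $u_0$ in $B$ and represented by $v=f+g$ outside. For $\tilde w=(\tilde u_0,\tilde g)\in\cE$ put
\[
\cB(w,a;\tilde w)=h_B(u_0,\tilde u_0)-\ip{p(T)}{\Pi v_{\tilde u_0}(T)}+Q(g,\tilde g)+\int_T^\infty\fr(v,\tilde g)\dd t,
\]
and let $\cB_0(w,\tilde w)=\cB(w,0;\tilde w)$. These forms are bounded, by Lemmas \ref{lem:hardy} and \ref{lem:ode}. We record three properties.

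First, \eqref{eq:ode} says that $\ip p{\tilde f}'=\ip{f'}{\tilde f'}-\ip{M^2f}{\tilde f}+\fr(v,\tilde f)$ for every $\C^n$-valued $\tilde f$. Hence \eqref{eq:cyl} gives, for compactly supported $\psi\in H^1(\R^d)$,
\begin{equation}\label{eq:weak}
h(u(w,a),\psi)=\cB\big(w,a;(\psi|_B,(1-\Pi)v_\psi)\big).
\end{equation}

Second, evaluate the polarised right side of \eqref{eq:cyl} on $u(w,a)$ and $u(\tilde w,\tilde a)$, integrating only over $(T,s)$. By the same identity the result is $\cB(w,a;\tilde w)+\ip{p(s)}{\tilde f(s)}+o(1)$ as $s\to\infty$. The truncated form is Hermitian, so \eqref{eq:wronskian} gives Green's formula
\begin{equation}\label{eq:green}
\cB(w,a;\tilde w)-\overline{\cB(\tilde w,\tilde a;w)}=2i\big(\ip a{\tilde a}-\ip b{\tilde b}\big),\qquad\tilde b=b(\tilde w,\tilde a).
\end{equation}

Third, if $a=0$, then \eqref{eq:ode1}--\eqref{eq:ode3} and Lemma \ref{lem:hardy} give
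\[
|\ip{p(T)}{f(T)}|+\int_T^\infty|\fr(v,g)|\dd t\le C\|v(T)\|^2+C\delta_TQ[g].
\]
For large $T$ we deduce from \eqref{eq:ball} that
\begin{equation}\label{eq:garding}
\re\cB_0[w]\ge\tfrac12\|w\|_\cE^2-C_T\|u_0\|^2_{L^2(B)}.
\end{equation}
The map $w\mapsto u_0\in L^2(B)$ is compact, so $\cB_0$ defines a Fredholm operator of index zero on $\cE$. Its kernel $Z=\{z\in\cE:\cB_0(z,\cdot)=0\}$ is the space of zero modes.

\begin{proposition}\label{prop:S}
Every $z\in Z$ satisfies
\begin{equation}\label{eq:Z}
b(z,0)=0\quad\text{and}\quad\cB(w,a;z)=0\ \text{ for all }w\in\cE,\ a\in\C^n.
\end{equation}
For each $a\in\C^n$ there is a unique $w_a\in Z^\perp$ with $\cB(w_a,a;\cdot)=0$. The matrix defined by $Sa=b(w_a,a)$ is unitary and symmetric. Thus $u=u(w_a,a)$ solves $-\Delta u=Vu$ in $\R^d$, and $\Pi v_u=y_{a,Sa}+o(1)$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Taking both pairs in \eqref{eq:green} equal to $(z,0)$ gives $b(z,0)=0$. Taking only $(\tilde w,\tilde a)=(z,0)$ then gives the rest of \eqref{eq:Z}. So $Z$ is contained in the kernel of the adjoint of $\cB_0$, and the two coincide because the index is zero. The functional $\cB(0,a;\cdot)$ vanishes on $Z$, so the Fredholm alternative provides $w_a$. By \eqref{eq:green}, $|Sa|=|a|$.

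By \eqref{eq:Z}, every $w$ with $\cB(w,a;\cdot)=0$ has $b(w,a)=Sa$. All coefficients are real, so complex conjugation turns a solution with amplitudes $(a,Sa)$ into one with amplitudes $(\overline{Sa},\bar a)$. Hence $S\bar S=I$, and $S$ is symmetric. The last assertion follows from \eqref{eq:weak} and Lemma \ref{lem:ode}.
\end{proof}

If $\ker A\ne\{0\}$, the component $g$ of these solutions need not decay, and we cannot simply cut them off at $r=1/\kappa$. We will instead damp $g$ by a mass term. To control the result we use the weight
\[
\sigma=\min\{1,\kappa\max\{r,e^T\}\},\qquad L>T.
\]
It is constant on $B$ and equals $\min\{1,e^{t-L}\}$ on the cylinder. Let $\|\cdot\|_2$ be the norm of $L^2(T,\infty)$. Splitting the integral at $L/2+1$ and using $\rho(L/2+1)\le\eta(L/2)$, we get
\begin{equation}\label{eq:sigmarho}
\|\sigma^\gamma\rho\|_2\le C_\gamma e^{-\gamma L/2}+\eta(L/2),\qquad0<\gamma\le1 .
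\end{equation}

\begin{lemma}\label{lem:weighted}
Let $T$ be large and $0<\gamma\le1$. Suppose that $w=(u_0,g)\in\cE$ and $a\in\C^n$ satisfy $|a|=1$, $|b(w,a)|\le2$ and $\re\cB(w,a;\sigma^{2\gamma}w)\le0$. If $X=\|\sigma^\gamma|g|_1\|_2$ is finite, then
\[
X^2\le C\int_T^\infty\sigma^{2\gamma}\big(\gamma^2\|g\|^2+\|\Pi_0g\|^2+\rho^2\big)\dd t+C_T\kappa^{2\gamma}\big(1+\|u_0\|^2_{L^2(B)}\big),
\]
with constants independent of $\gamma$ and $L$.
\end{lemma}

\begin{proof}
Since $\sigma$ is non-decreasing, \eqref{eq:ode2} and the Cauchy--Schwarz inequality give $\sigma^\gamma(|f|+|p|)\le C\sigma^\gamma+C\|\rho\|_2X$. With \eqref{eq:r}, \eqref{eq:ode1} and $0\le\sigma'\le\sigma$ this yields
\begin{align*}
\int_T^\infty|\fr(v,\sigma^{2\gamma}g)|\dd t&\le C\|\sigma^\gamma\rho\|_2X+C\big(\|\rho\|_2^2+\rho(T)\big)X^2,\\
\sigma(T)^{2\gamma}|\ip{p(T)}{f(T)}|&\le\|\rho\|_2^2X^2+C\sigma(T)^{2\gamma}(1+|f(T)|^2).
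\end{align*}
From \eqref{eq:gap} and $2\gamma\|g'\|\|g\|\le\frac12\|g'\|^2+2\gamma^2\|g\|^2$ we obtain
\[
\re Q(g,\sigma^{2\gamma}g)\ge cX^2-C\int_T^\infty\sigma^{2\gamma}\big(\gamma^2\|g\|^2+\|\Pi_0g\|^2\big)\dd t .
\]
Finally, $h_B[u_0]-C|f(T)|^2\ge-C_T\|u_0\|^2_{L^2(B)}$ by \eqref{eq:ball}. Insert these four bounds into $\re\cB(w,a;\sigma^{2\gamma}w)\le0$. As $\|\rho\|_2^2+\rho(T)$ is small for large $T$, the terms containing $X$ can be absorbed into $cX^2$.
\end{proof}

We now fix $T$ and allow all constants to depend on it. Let $\chi_0\colon\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put $\zeta=1-\chi_0(t-T)$ and $\chi=\chi_0(t-L)$, and regard $\chi$ also as a radial function on $\R^d$. For a $\C^n$-valued function $y$, let $\widehat y$ be the function on $\R^d$ that vanishes on $B$ and is represented by $\zeta y$ outside.

\begin{proposition}\label{prop:approx}
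There is a non-increasing function $\eps(L)\ge e^{-L/2}+\eta(L/2)$, tending to zero, with the following property. If $L$ is large, $|a|=1$ and $y=y_{a,Sa}$, then there is $u\in H^1_{\mathrm{loc}}(\R^d)$ such that
\begin{equation}\label{eq:approx}
|h(u,\psi)|\le C\eps(L)\,\kappa\|\psi\|,\qquad\kappa\|u-\widehat y\|_{L^2(r<e^{L+1})}\le C\eps(L)
\end{equation}
for all compactly supported $\psi\in H^1(\R^d)$. If $\ker A=\{0\}$, then $\eps(L)\le C(e^{-cL}+\eta(L/2))$.
\end{proposition}

\begin{proof}
For $w=(u_0,g)$ let
\[
\fm[w]=\|u_0\|^2_{L^2(B)}+\int_T^\infty e^{2t}\|g\|^2\dd t .
\]
The space $\cE_1=\{w\in\cE:\fm[w]<\infty\}$ is dense in $\cE$, and it is a Hilbert space with squared norm $\|w\|_\cE^2+\fm[w]$. By density, the seminorms
\[
d_L(a)=\inf_{w_*\in\cE_1}\big(\|w_a-w_*\|_\cE+\kappa\,\fm[w_*]^{1/2}\big)
\]
on $\C^n$ decrease to zero as $L\to\infty$. We set $\eps(L)=e^{-L/2}+\eta(L/2)+\max_{|a|=1}d_L(a)$. We will take $u=u(w,a)$, where $w\in\cE_1$ solves
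\begin{equation}\label{eq:damped}
\cB(w,a;\tilde w)+\kappa^2\fm(w,\tilde w)=0\quad\text{for all }\tilde w\in\cE_1 .
\end{equation}

\emph{Step 1: solving \eqref{eq:damped}.} We adapt a standard argument for Galerkin approximations of indefinite forms (cf.\ \cite{Sch}) so as to allow for the kernel $Z$. Let $w$ be a solution, for any $a\in\C^n$. Write $w=w_a+z+w_\perp$ with $z\in Z$ and $w_\perp\in Z^\perp$. Then
\begin{equation}\label{eq:perp}
\cB_0(w_\perp,\tilde w)+\kappa^2\fm(w,\tilde w)=0\quad\text{for all }\tilde w\in\cE_1 .
\end{equation}
Put $Y^2=\|w_\perp\|_\cE^2+\kappa^2\fm[w]$. We claim that for large $L$ every solution satisfies
\begin{equation}\label{eq:stable}
\re\cB_0[w_\perp]+\kappa^2\fm[w]\ge\tfrac14Y^2 .
\end{equation}
If not, there is a sequence of counterexamples with $\kappa\to0$ and $Y=1$. For fixed $\tilde w\in\cE_1$, \eqref{eq:perp} gives $|\cB_0(w_\perp,\tilde w)|\le\kappa\,\fm[\tilde w]^{1/2}\to0$. So every weak limit point of $w_\perp$ lies in $Z\cap Z^\perp=\{0\}$, and the first component of $w_\perp$ tends to zero in $L^2(B)$. By \eqref{eq:garding} the left side of \eqref{eq:stable} is then at least $\frac12-o(1)$, a contradiction.

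Now take $\tilde w=w-w_*$ in \eqref{eq:perp}, with $w_*\in\cE_1$. By \eqref{eq:Z} we have $\cB_0(w_\perp,z)=0$, however large $z$ may be. Hence
\[
\cB_0[w_\perp]+\kappa^2\fm[w]=-\cB_0(w_\perp,w_a-w_*)+\kappa^2\fm(w,w_*),
\]
and \eqref{eq:stable} gives $Y\le Cd_L(a)$. For $a=0$ this forces $\fm[w]=0$, that is, $w=0$. By \eqref{eq:garding} the form $\cB_0+\kappa^2\fm$ is Fredholm of index zero on $\cE_1$, so \eqref{eq:damped} has a solution for every $a$. Moreover, $b(w,a)=Sa+b(w_\perp,0)$ by \eqref{eq:Z}. For $|a|=1$ we conclude that
\begin{equation}\label{eq:step1}
\kappa\,\fm[w]^{1/2}+|b(w,a)-Sa|\le C\eps(L).
\end{equation}

\emph{Step 2: proof of \eqref{eq:approx}.} By \eqref{eq:weak} and \eqref{eq:damped}, $|h(u,\psi)|\le C\kappa^2\fm[w]^{1/2}\|\psi\|$. With \eqref{eq:step1} this is the first bound.

Since $\cB(w,a;\sigma^2w)=-\kappa^2\fm[\sigma w]\le0$, Lemma \ref{lem:weighted} applies with $\gamma=1$ for large $L$. Together with \eqref{eq:sigmarho} and \eqref{eq:step1} it gives $\|\sigma|g|_1\|_2\le C\eps(L)$. By \eqref{eq:ode2} and \eqref{eq:step1},
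\[
\sigma(t)|f(t)-y(t)|\le C\sigma(t)\big(\eps(L)+\eta(t)\big)+C\int_t^\infty\frac{\sigma(t)\rho(s)}{\sigma(s)}\,\sigma(s)|g|_1\dd s .
\]
We estimate the right side in $L^2(T,L+1)$. The first term has norm $O(\eps(L))$, as one sees by splitting at $L/2$. The integral operator from $L^2(T,\infty)$ to $L^2(T,L+1)$ has Hilbert--Schmidt norm at most $C\|\rho\|_2$, because $\int_T^{\min\{s,L+1\}}\sigma^2\dd t\le\frac32\sigma(s)^2$. So the second term has norm $O(\eps(L))$ as well. Therefore
\[
\kappa^2\|u-\widehat y\|^2_{L^2(r<e^{L+1})}\le C\Big(\kappa^2\fm[w]+\kappa^2+\int_T^{L+1}\sigma^2|f-y|^2\dd t\Big)\le C\eps(L)^2 .
\]

\emph{Step 3: the rate.} Let $\Pi_0=0$ and $|a|=1$, and apply Lemma \ref{lem:weighted} to $w_a$. Here $X$ is finite by \eqref{eq:gap}. For a small fixed $\gamma$ the term $\gamma^2\|g\|^2$ can be absorbed, and \eqref{eq:sigmarho} gives $X\le C(e^{-\gamma L/2}+\eta(L/2))$. Since $\sigma\le\sigma^\gamma$, the choice $w_*=\chi w_a$ shows that $d_L(a)\le C(\kappa+X)$.
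\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We continue with a general admissible $V$, so the arguments below prove Theorem \ref{thm:general} as well. Let $S$ be as in Proposition \ref{prop:S}, and put
\[
U(L)=D(e^{-2L})S=e^{2iML}D(1)S .
\]
Write the solutions of \eqref{eq:det} as $E_k=e^{-2L_k}$, and call $0<L_1\le L_2\le\cdots$ the \emph{roots}.

\begin{lemma}\label{lem:roots}
An interval of length less than $\pi/\mu_1$ contains at most $n$ roots. There is $c_1\in\R$, with $e^{2\pi ic_1}=\det(-D(1)S)$, such that for $L>0$
\begin{equation}\label{eq:roots}
\#\{k:L_k<L\}=\frac{L\tr M}\pi+c_1+\sum_{j=1}^n\Big(\frac12-\frac{\theta_j(e^{-2L})}{2\pi}\Big).
\end{equation}
\end{lemma}

\begin{proof}
An analytic family of unitary matrices has analytic eigenvalues $e^{i\Theta_j(L)}$ and orthonormal eigenvectors $x_j(L)$ along the real axis \cite[Chapter II]{Ka}. From $U'=2iMU$ we get $\Theta_j'=2\ip{Mx_j}{x_j}\in[2\mu_n,2\mu_1]$ and $\sum_j\Theta_j'=2\tr M$. The roots are the points where some $\Theta_j$ lies in $2\pi\mathbb Z$, which proves the first claim. Up to an integer constant, the number of roots below $L$ is $\sum_j(\Theta_j(L)-\theta_j(e^{-2L}))/2\pi$. This is \eqref{eq:roots} with $c_1\equiv\sum_j\Theta_j(0)/2\pi-n/2$ modulo $1$.
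\end{proof}

Let $L$ be a root, $a\in\ker(I-U(L))$ and $y=y_{a,Sa}$. Using the modified Bessel functions $K_{i\mu}$, define $\xi\colon\R\to\C^n$ by
\[
\xi_j(t)=\frac{2(\kappa/2)^{i\mu_j}a_j}{\mu_j^{1/2}\,\Gamma(i\mu_j)}K_{i\mu_j}(\kappa e^t),\qquad\text{so that}\quad\xi''+M^2\xi=e^{2(t-L)}\xi .
\]
Recall that $K_{i\mu}$ and its derivative decay exponentially at infinity, and that
\[
2K_{i\mu}(s)=\Gamma(i\mu)(s/2)^{-i\mu}+\Gamma(-i\mu)(s/2)^{i\mu}+O(s^2)\quad\text{as }s\downarrow0,
\]
with the same error after applying $s\,\mathrm d/\mathrm ds$. Since $D(E)^{-1}a=Sa$, the leading part of $\xi$ at $-\infty$ is exactly $y$. Hence $\xi_*=\xi-\chi y$ satisfies
\begin{equation}\label{eq:xi}
|\xi_*|+|\xi_*'|+e^{2(t-L)}|\xi|\le C|a|e^{-2|t-L|}.
\end{equation}

\begin{lemma}\label{lem:quasi}
For large roots $L$ we have $\|(H+E)(|H|+E)^{-1}\kappa\widehat\xi\,\|\le C\eps(L)|a|$.
\end{lemma}

\begin{proof}
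Let $|a|=1$ and $\eps=\eps(L)$. We show that
\begin{equation}\label{eq:goal}
h(\widehat\xi,\psi)+E\ip{\widehat\xi}\psi=O(\eps)
\end{equation}
uniformly over $\psi\in\operatorname{dom}H$ with $\kappa\|\psi\|\le1$ and $\|H\psi\|\le\kappa$. The lemma follows on taking $\psi=\kappa(|H|+E)^{-1}\psi_0$ with $\|\psi_0\|=1$.

Let $\phi=v_\psi$. Since $|\nabla\sigma|\le\kappa$, we have $h[\sigma\psi]=\re\ip{H\psi}{\sigma^2\psi}+\|\psi\nabla\sigma\|^2\le2$. Using \eqref{eq:lower}, $\sigma\le C\kappa(1+r)$ and $r|\nabla\Phi|\le C$, we find that
\begin{equation}\label{eq:test}
\|\sigma\nabla\psi\|+\|\sigma|\phi|_1\|_2\le C,\qquad\int_T^\infty\rho\,\sigma^2|\phi|_1\dd t\le C\eps.
\end{equation}
The second bound follows from the first and \eqref{eq:sigmarho}.

We split $\widehat\xi=\chi\widehat y+\widehat{\xi_*}$. For $u\in H^1_{\mathrm{loc}}(\R^d)$ put
\[
\mathcal C(u)=h(\chi u,\psi)-h(u,\chi\psi)=\int_{\R^d}u\,\big(2\nabla\chi\cdot\nabla\bar\psi+\bar\psi\Delta\chi\big)\dd x .
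\]
We have $\sigma=1$ on the support of $\nabla\chi$, so \eqref{eq:test} gives $|\mathcal C(u)|\le C\kappa\|u\|_{L^2(r<e^{L+1})}$. Taking $u$ from Proposition \ref{prop:approx}, we obtain
\[
h(\chi\widehat y,\psi)=\ip{\chi(\widehat y-u)}{H\psi}+h(u,\chi\psi)+\mathcal C(u-\widehat y)+\mathcal C(\widehat y)=\mathcal C(\widehat y)+O(\eps).
\]
We compute $\mathcal C(\widehat y)$ from \eqref{eq:cyl}. Only $L<t<L+1$ contributes, and the terms containing $\fr$ are $O(\eps)$ by \eqref{eq:test}. What remains is $\int\chi'(\ip y{\phi'}-\ip{y'}\phi)\dd t$. An integration by parts gives
\[
h(\chi\widehat y,\psi)=-\int_T^\infty\ip{\chi''y+2\chi'y'}\phi\dd t+O(\eps).
\]
Next, $-\xi_*''-M^2\xi_*=\chi''y+2\chi'y'-e^{2(t-L)}\xi$, and the right side of \eqref{eq:xi} is at most $C\sigma^2$. In $h(\widehat{\xi_*},\psi)$ the terms containing $\fr$ are therefore $O(\eps)$, and those containing derivatives of $\zeta$ are $O(\kappa)$, both by \eqref{eq:test}. Thus
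\[
h(\widehat{\xi_*},\psi)=\int_T^\infty\ip{\chi''y+2\chi'y'-e^{2(t-L)}\zeta\xi}\phi\dd t+O(\eps).
\]
In the same way, $e^{2\Phi}=1+O(\rho)$ gives
\[
E\ip{\widehat\xi}\psi=\int_T^\infty e^{2(t-L)}\ip{\zeta\xi}\phi\dd t+O(\eps).
\]
The sum of the last three formulas is \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:waves} it suffices to treat admissible potentials, and Proposition \ref{prop:upper} settles the case $n=0$. Let $n\ge1$, and write $\lambda_i(V)=-e^{-2\tau_i}$.

Distinct roots may be arbitrarily close, so we first show that the approximate eigenfunctions are nearly orthogonal. Let $\xi$ and $\tilde\xi$ belong to different roots. Their Wronskian has derivative $(E-\tilde E)e^{2t}\ip\xi{\tilde\xi}$ and vanishes at $+\infty$. It also vanishes at $-\infty$, by \eqref{eq:wronskian} and the unitarity of $S$. So $\xi$ and $\tilde\xi$ are orthogonal in $L^2(\R,e^{2t}\mathrm dt;\C^n)$. After orthonormalising at each multiple root, we obtain functions $\xi^{(k)}$, belonging to $L_k$, such that
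\[
\int_\R e^{2t-L_k-L_l}\ip{\xi^{(k)}}{\xi^{(l)}}\dd t=\delta_{kl}.
\]
The corresponding vectors $a$ are bounded, because $\int e^{2(t-L)}|\xi_j|^2\dd t$ is a positive multiple of $|a_j|^2$ with a factor independent of $L$. Put $u_k=e^{-L_k}\widehat{\xi^{(k)}}$. By \eqref{eq:xi}, $e^{t-L_k}|\xi^{(k)}|\le Ce^{-|t-L_k|}$. Since $\zeta^2e^{2\Phi}\to1$ uniformly as $t\to\infty$, it follows that
\begin{equation}\label{eq:gram}
\ip{u_k}{u_l}-\delta_{kl}\to0\quad\text{as }\min\{k,l\}\to\infty .
\end{equation}

For a constant $\Lambda>0$ let $J_k=[L_k-\Lambda\eps(L_k),L_k+\Lambda\eps(L_k)]$. The function $(s+E_k)/(|s|+E_k)$ equals $1$ for $s\ge0$, and it equals $\tanh(\tau-L_k)$ at $s=-e^{-2\tau}$. By Lemma \ref{lem:quasi} and the spectral theorem, the distance from $u_k$ to the span of the eigenfunctions with $\tau_i\in J_k$ is at most
\[
\frac{C\eps(L_k)}{\tanh(\Lambda\eps(L_k))}\le\frac{2C}\Lambda
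\]
for large $k$. We fix $\Lambda$ so that $2C/\Lambda\le1/(2\sqrt n)$.

By Lemma \ref{lem:roots}, among any $n+1$ consecutive roots there are two neighbours at distance at least $\pi/(n\mu_1)$. Since $\eps(L)\to0$, every connected component $J$ of $\bigcup_kJ_k$ that lies far enough to the right contains at most $n$ roots, and
\begin{equation}\label{eq:length}
|J|\le2n\Lambda\,\eps(\min J)\le1 .
\end{equation}
Project the vectors $u_k$ with $L_k\in J$ onto the span of the eigenfunctions with $\tau_i\in J$. By \eqref{eq:gram} and the choice of $\Lambda$, the projections are linearly independent when $J$ is far enough to the right. So $J$ contains at least as many $\tau_i$ as roots.

It follows that the integer
\[
\#\{i:\tau_i<L\}-\#\{k:L_k<L\}
\]
is a non-decreasing function of $L$, for large $L$ outside $\bigcup_kJ_k$. By Proposition \ref{prop:upper} and \eqref{eq:roots} it is bounded above. Hence it is eventually equal to a constant $k_0$. Evaluating it on both sides of a component, we see that $\tau_{k+k_0}$ and $L_k$ lie in the same component for all large $k$. By \eqref{eq:length},
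\[
|\tau_{k+k_0}-L_k|\le2n\Lambda\,\eps(L_k-1)\to0,
\]
which proves \eqref{eq:main}. Finally, $L_k=\pi k/\tr M+O(1)$ by \eqref{eq:roots}, so the bound on $\eps$ in Proposition \ref{prop:approx} gives the stated rate.
\end{proof}

It remains to derive the consequences stated in the introduction.

\begin{proof}[Proof of Corollary \ref{cor:main}]
(1) Put $c_0=c_1+k_0$. By \eqref{eq:roots}, $\mathcal N(E)=k_0+\#\{k:E_k>E\}$ for $E<1$, so the two-sided bound follows from \eqref{eq:main}. The last sum in $\mathcal N$ has modulus at most $n/2$. For each integer $m\ge1$, $\tr U(L)^m$ is a trigonometric polynomial in $L$ with strictly positive frequencies, so it has mean value zero. By Weyl's criterion the $\theta_j$, taken together and averaged over $L$, are uniformly distributed in $(0,2\pi]$. Hence the last sum in $\mathcal N$ has mean value zero. Both claims about the remainder follow on letting $\delta\downarrow0$.

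(2) In this case $U$ has period $\pi/\mu$, and by \eqref{eq:roots} each period contains $\tr M/\mu=m$ roots. Thus $E_{k+m}=e^{-2\pi/\mu}E_k$, and \eqref{eq:main} gives the claim.
\end{proof}

\end{document}
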